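\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Permanent exact decoherence without environment at minimal energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A meter made of a pointer and one unobserved degree of freedom, the probe, is known to be capable of exact decoherence with exactly orthogonal pointer states. The known scheme needs momentum limited initial states and a Hamiltonian with no lower bound. Here both requirements are removed. For any state of the probe, pure or mixed, and any pure state of the pointer, a positive time independent Hamiltonian makes the measurement exact at all times after a prescribed time $T$. The least energy at which this is possible is also determined. For $N$ equally likely outcomes it is $(\hbar/T)[c+2.338\ldots(4c)^{1/3}+O(\ln c)]$, where $c=(\ln N)/\pi$ for decoherence alone and $c=2(\ln N)/\pi$ when the pointer states must also be orthogonal. For outcomes of Shannon entropy $S$, every such measurement with orthogonal pointer states obeys $ET\geq 2\hbar S/\pi$, and the constant is sharp.
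\end{abstract}

\maketitle

A measurement should replace a superposition of outcomes by a mixture of distinguishable readings, and the interference should not come back. The usual explanation appeals to a large environment, which in the standard models suppresses the interference only asymptotically \cite{zurek}. Galapon showed that no environment is needed \cite{galapon}. If the meter is split into a pointer and an unobserved probe with one degree of freedom, then in a finite time the coherences can vanish identically and the pointer states can become exactly orthogonal. Besagas, Lima and Galapon confirmed this by solving the von Neumann equation \cite{besagas}. These results have three limitations: (i) the probe and the pointer must start in momentum limited states, so that even a Gaussian probe fails; (ii) the Hamiltonian is unbounded below; (iii) the conditions found are sufficient conditions within one model, and do not say what an exact measurement must cost.

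Limitation (ii) is serious, because a lower bound on the energy forbids a survival amplitude to vanish on an interval of time \cite{khalfin,hegerfeldt}. Burgarth and Facchi observed that the coherences of a subsystem escape restrictions of this kind, and obtained exactly exponential dephasing of a qubit from a positive Hamiltonian \cite{burgarth}. As for (iii), the Margolus--Levitin bound gives the mean energy needed for orthogonality at one instant \cite{margolus}. Lower bounds on measurement times appear in \cite{miyadera,shettell}, and analyticity in time has been used to bound sustained scrambling \cite{vikram}. None of these gives the cost of a measurement that becomes exact and stays exact.

Here I remove all three limitations. I construct positive time independent Hamiltonians that perform a permanently exact measurement with an arbitrary probe state, for finitely or countably many outcomes. I prove a lower bound on the energy of every Hamiltonian that does so, and I show that its first two asymptotic terms are attained.

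We begin with the setting of \cite{galapon}. The Hilbert space is $\mathcal{H}_S\otimes\mathcal{H}_{Pr}\otimes\mathcal{H}_{Po}$, for system, probe and pointer. The measured observable $A$ is non-degenerate, with eigenvectors $\ket{\varphi_k}$, $k=1,2,\dots$. At $t=0$ the three parts are uncorrelated, in the states $\ket{\psi_S}$, $\rho_{Pr}$ and $\ket{\Phi}$, and we write $p_k=|\braket{\varphi_k}{\psi_S}|^2$. The scheme of \cite{galapon} uses the coupling $\alpha A\otimes Q\otimes\mathbb{I}+\beta\,\mathbb{I}\otimes P\otimes B$, where $Q$ and $P$ are the position and momentum of the probe and $B$ is the position of the pointer. We allow instead any time independent self-adjoint $H\geq0$. It is the complete Hamiltonian, and it is never switched off.

Call the scheme \emph{decohering from time $T$} if, for every $\ket{\psi_S}$ and every $t\geq T$, tracing out the probe leaves
\begin{equation}\label{collapse}
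\rho_{S\otimes Po}(t)=\sum_k p_k\ketbra{\varphi_k}{\varphi_k}\otimes\rho_k(t),
\end{equation}
with pointer states $\rho_k(t)$ independent of $\ket{\psi_S}$. Call it \emph{orthogonal} if also $\rho_k(t)\rho_l(t)=0$ for $k\neq l$ and $t\geq T$. We put $m=1$ when only decoherence is required, and $m=2$ when both properties are. Let $E_k$ be the mean of $H$ when the system starts in $\ket{\varphi_k}$. Define
\begin{equation}
F(c)=c+z\,(4c)^{1/3},\qquad \ell_k=\ln(2+\ln k),
\end{equation}
where $-z=-2.338\ldots$ is the first zero of the Airy function. Throughout, $C$ denotes an absolute constant whose value may change from line to line.

\begin{theorem}\label{exist}
Let $\mathcal{H}_{Pr}=\mathcal{H}_{Po}=L^2(\mathbb{R})$. For every density operator $\rho_{Pr}$, every $\ket{\Phi}$ and every $T>0$ there are Borel functions $V_k,W_k\geq0$ such that
\begin{equation}\label{ham}
H=\sum_k\ketbra{\varphi_k}{\varphi_k}\otimes\left[V_k(Q)\otimes\mathbb{I}+\mathbb{I}\otimes W_k(B)\right]
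\end{equation}
is decohering and orthogonal from time $T$, with pure pointer states, and
\begin{equation}\label{cost1}
\langle V_k\rangle=\langle W_k\rangle\leq\frac{\hbar}{T}\left[F\!\left(\frac{\ln k}{\pi}\right)+C\ell_k\right].
\end{equation}
With the $W_k$ omitted, the scheme is still decohering from time $T$.
\end{theorem}

\begin{theorem}\label{lower}
For a probe and a pointer of any dimension, and any $H\geq0$, a scheme that is decohering ($m=1$), or decohering and orthogonal ($m=2$), from time $T$ satisfies
\begin{equation}\label{kraft}
\sum_k \exp\left(-\frac{\pi T E_k}{m\hbar}\right)\leq1 .
\end{equation}
Moreover, the average of $E_k$ over any $N$ outcomes is at least $(\hbar/T)[F(m\pi^{-1}\ln N)-C\ell_N]$.
\end{theorem}

\begin{theorem}\label{optimal}
If the probe in Theorem \ref{exist} starts in a pure state, there is an $H\geq0$ that is decohering and orthogonal from time $T$ and has
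\begin{equation}\label{cost2}
E_k\leq\frac{\hbar}{T}\left[F\!\left(\frac{2\ln k}{\pi}\right)+C\ell_k\right]\quad\mbox{for all }k.
\end{equation}
\end{theorem}

Together the theorems fix the infimum $E_{\min}$ of the mean energy over all schemes with $N$ equally likely outcomes:
\begin{equation}\label{law}
\frac{E_{\min}T}{\hbar}=\frac{m}{\pi}\ln N+z\left(\frac{4m}{\pi}\ln N\right)^{1/3}+O(\ln\ln N).
\end{equation}
For $m=1$ the potentials of Theorem \ref{exist} attain both terms. For $m=2$ they attain the first term, and Theorem \ref{optimal} attains both. In the proofs we use units with $\hbar=T=1$, and write $\hat\mu(t)=\int e^{-itx}d\mu(x)$ for measures and likewise for densities.

We prove Theorem \ref{lower} first. Purify $\rho_{Pr}$ to a vector $\ket{\psi}$ by adding an inert reference system, counted as part of the probe. Equation (\ref{collapse}) implies
\begin{equation}\label{branch}
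e^{-iHt}\ket{\varphi_k}\ket{\psi}\ket{\Phi}=\ket{\varphi_k}\ket{\Psi_k(t)}
\end{equation}
for $t\geq1$. Since $H\geq0$, the left side is bounded and analytic for $\mathrm{Im}\,t<0$, and continuous up to the real axis. Its component orthogonal to $\ket{\varphi_k}$ vanishes on a half line, and therefore everywhere. This is Hegerfeldt's argument \cite{hegerfeldt}. So (\ref{branch}) holds at all times, and a general input has mean energy $E=\sum_kp_kE_k$.

By linearity, (\ref{collapse}) says that $\Tr_{Pr}\ketbra{\Psi_k}{\Psi_l}=\delta_{kl}\rho_k$ for $t\geq1$. The probe vectors $\ket{\psi_k}=(\mathbb{I}\otimes\bra{\Phi})\ket{\Psi_k}$ are then mutually orthogonal, with $\|\psi_k\|^2=\bra{\Phi}\rho_k\ket{\Phi}\leq1$. The survival amplitude of branch $k$ is $a_k(t)=\braket{\psi}{\psi_k}=\hat\mu_k(t)$, where $\mu_k$ is the energy distribution of that branch. Bessel's inequality gives $\sum_k|a_k|^2/\|\psi_k\|^2\leq1$, with zero vectors omitted. If the $\rho_k$ are orthogonal then also $\sum_k\|\psi_k\|^2\leq1$, and the Cauchy--Schwarz inequality gives $\sum_k|a_k|\leq1$. Since $|a_k|$ is even, in both cases
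\begin{equation}\label{bessel}
\sum_k|a_k(t)|^{2/m}\leq1\qquad(|t|\geq1).
\end{equation}

Each $a_k$ is analytic and bounded by $1$ in the lower half plane. Jensen's inequality and the Poisson bound for $\ln|a_k|$ \cite{koosis} give, for $y>0$,
\begin{equation}
-yE_k\leq\ln a_k(-iy)\leq\frac{2}{\pi}\int_1^\infty\frac{y\ln|a_k(t)|}{t^2+y^2}\,dt .
\end{equation}
Divide by $y$ and let $y\to0$, using monotone convergence. As $dt/t^2$ is a probability measure on $[1,\infty)$, a second use of Jensen's inequality gives
\begin{equation}
e^{-\pi E_k/m}\leq\int_1^\infty|a_k(t)|^{2/m}\,\frac{dt}{t^2}.
\end{equation}
Summing over $k$ proves (\ref{kraft}).

The rest of Theorem \ref{lower}, and both constructions, depend on an extremal problem for a single distribution. Let
\begin{equation}
w(x)=\prod_{j\geq1}\sinc^2\frac{x}{4j^2},\qquad \sinc y=\frac{\sin y}{y},
\end{equation}
and let $w_R$ be the probability density proportional to $w(x/R)$. This even function has $\hat w(t)=0$ for $|t|\geq1$, and it satisfies (see Methods)
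\begin{equation}\label{window}
0\leq1-w(x)\leq|x|,\qquad 0\leq w(x)\leq e^{2-\sqrt{|x|/e}} .
\end{equation}

\begin{lemma}
Let $\epsilon>0$ be sufficiently small, $c=(2/\pi)\ln(1/\epsilon)$ and $R=c^2+1$.

(a) There is a probability density $f$ on $\mathbb{R}$ with $\hat f(t)=0$ for $|t|\geq1$, with $f\leq\epsilon w_R$ on $x\leq0$, and with $\int|x|f\leq F(c)+C\ln c$ and $\int x^2f\leq CR^3$.

(b) Every probability measure $\mu$ on $[0,\infty)$ with $|\hat\mu(t)|\leq\epsilon$ for $|t|\geq1$ has mean at least $F(c)-C\ln c$.
\end{lemma}

The proof is in Methods. The leading term of (b) follows from the logarithmic integral alone, a tool brought into decay theory by Khalfin \cite{khalfin}. Judging from its title, the recent preprint \cite{revivals} also treats this single-state problem. I have not been able to consult its text, and I claim no priority for any part of the Lemma that it contains.

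By (\ref{bessel}), the average of any $N$ of the $\mu_k$ satisfies the hypothesis of (b) with $\epsilon=N^{-m/2}$. This completes the proof of Theorem \ref{lower}, small $N$ being absorbed in $C$.

We turn to Theorem \ref{exist}. It suffices to find random variables $X_k\geq0$ whose means obey the bound in (\ref{cost1}) and for which
\begin{equation}\label{pair}
\Ex\,e^{-it(X_k-X_l)}=0\qquad(k\neq l,\ |t|\geq1).
\end{equation}
Indeed, the position distribution of any state on $L^2(\mathbb{R})$ has no atoms, so its cumulative distribution function maps it to the uniform law on $[0,1]$. Every probability law on $[0,\infty)^{\mathbb{N}}$ is in turn a Borel image of the uniform law \cite{kallenberg}. We can therefore choose $V_k$ and $W_k$ so that each of the sequences $(V_k(Q))$ and $(W_k(B))$ has the joint law of $(X_k)$. Under (\ref{ham}), the pointer operator that multiplies $\ketbra{\varphi_k}{\varphi_l}$ is proportional to
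\begin{equation}
\Tr\!\left[\rho_{Pr}\,e^{-it(V_k(Q)-V_l(Q))}\right]\ketbra{\Phi_k}{\Phi_l},
\end{equation}
where $\ket{\Phi_k}=e^{-itW_k(B)}\ket{\Phi}$. For $t\geq1$, (\ref{pair}) makes the trace equal to $\delta_{kl}$ and the $\ket{\Phi_k}$ orthonormal.

Independent non-negative variables cannot satisfy (\ref{pair}), because their characteristic functions vanish only on sets of measure zero. We will let independent variables do almost all the work, and cancel the remainder with a small admixture of anticorrelated ones.

Take first a large even number $N$ of outcomes. Put $L=\ln N$ and $\epsilon=N^{-1/2}L^{-2}$, and take $f$ from part (a). Fold it onto the half line: $f_*(x)=f(x)+f(-x)$ for $x>0$, and $f_*=0$ otherwise. The difference $d=f-f_*$ satisfies
\begin{equation}\label{defect}
|d|\leq\epsilon w_R,\quad \int d=0,\quad \hat f_*(t)=-\hat d(t)\ \ (|t|\geq1).
\end{equation}
Consider two joint laws for $X_1,\dots,X_N$. In the first, the $X_k$ are independent with density $f_*$. The left side of (\ref{pair}) is then $|\hat d(t)|^2$.

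In the second, draw signs $\tau_k=\pm1$ uniformly subject to $\sum_k\tau_k=0$, so that $\Ex\,\tau_k\tau_l=-1/(N-1)$ for $k\ne l$. Given the signs, draw independent $Y_k$ with densities $w_R+\tau_kd/\epsilon$. These are probability densities by (\ref{defect}). Set $X_k=Y_k+\max_j|Y_j|\geq0$. The common shift drops out of the differences, and $\hat w_R(t)=0$ for $|t|\geq1$. The left side of (\ref{pair}) is therefore
\begin{equation}
-\frac{|\hat d(t)|^2}{(N-1)\epsilon^2}.
\end{equation}

Now use the second law with probability $\delta$ and the first with probability $1-\delta$, where $\delta/(1-\delta)=(N-1)\epsilon^2$. The two contributions cancel at every $|t|\geq1$, so (\ref{pair}) holds exactly. By (\ref{window}) and a union bound, $\max_j|Y_j|$ exceeds $Ry$ with probability at most $CNe^{-\sqrt y/2}$. Its mean is thus $O(RL^2)=O(L^4)$. Since $\delta\leq L^{-4}$ and $c=L/\pi+O(\ln L)$,
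\begin{equation}\label{finite}
\Ex X_k\leq\int|x|f+C\leq F(L/\pi)+C\ln L .
\end{equation}

To pass to arbitrarily many outcomes, group them into blocks $2^n\leq k<2^{n+1}$. Within block $n$ use the construction with $N=2^n$. For the finitely many small blocks, use part of the construction for one fixed large $N$. To separate different blocks, take a prefix-free binary code for $n=0,1,\dots$ with word lengths at most $1+2\log_2(n+1)$ \cite{elias}. Let $Z_1,Z_2,\dots$ have density $w_1$ and be independent of each other and of the block variables. Put
\begin{equation}
\Lambda_n=\sum_i\max\{(-1)^{n_i}Z_i,0\},
\end{equation}
where $n_i$ runs over the bits of the word for $n$. Each term is a ramp of the kind used in \cite{burgarth}. Two words differ at some position $i$ that both possess, so $\Lambda_n-\Lambda_{n'}$ is $\pm Z_i$ plus an independent variable. Hence the $\Lambda_n$ satisfy (\ref{pair}).

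Add $\Lambda_n$ to every $X_k$ in block $n$. Differences within a block are unchanged, so (\ref{pair}) now holds for all pairs. The added mean is $O(\ell_k)$, and (\ref{finite}) gives (\ref{cost1}). This proves Theorem \ref{exist}.

In (\ref{ham}) the probe and the pointer each pay the Airy term of $F$. To prove Theorem \ref{optimal} we let them share one energy distribution. Again take $N$ large and $L=\ln N$. In Methods we construct a probability density $\sigma$ on $[0,\infty)$ with mean at most $F(2L/\pi)+C\ln L$, a function $r(t)$, and vectors $v_1,v_2\in L^2(\sigma\,dx)$ with the following properties. Writing $e_t(x)=e^{-itx}$ and $a=\hat\sigma$,
\begin{gather}
r(0)=0,\qquad |r(t)|^2=N-1\quad(t\geq1+1/L),\label{r1}\\
\braket{v_j}{e_t}=a(t)\,r(t)^j,\qquad 2\|v_1\|^2+\|v_2\|^2\leq1.\label{r2}
\end{gather}
In particular $v_1$ and $v_2$ are orthogonal to the unit vector $e_0$. So the operator
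\begin{equation}
D=\left(\mathbb{I}-\ketbra{e_0}{e_0}-2\ketbra{v_1}{v_1}-\ketbra{v_2}{v_2}\right)^{1/2}
\end{equation}
is well defined, and $De_0=0$.

Let $\psi$ be the state of the probe. Choose unit vectors $\xi_1,\dots,\xi_N\perp\psi$ with $\braket{\xi_k}{\xi_l}=-1/(N-1)$ for $k\neq l$, the vertices of a regular simplex. Choose $\zeta_1,\dots,\zeta_N\perp\Phi$ in the same way. Take isometries $I_k:L^2(\sigma\,dx)\to\mathcal{H}_{Pr}$ whose ranges are orthogonal to each other, to $\psi$ and to all $\xi_l$. Take orthonormal $\zeta'_k\in\mathcal{H}_{Po}$ orthogonal to $\Phi$ and to all $\zeta_l$. Define
\begin{align}
J_ku={}&\braket{e_0}{u}\,\psi\otimes\Phi+\braket{v_1}{u}\,(\xi_k\otimes\Phi+\psi\otimes\zeta_k)\nonumber\\
&+\braket{v_2}{u}\,\xi_k\otimes\zeta_k+(I_kDu)\otimes\zeta_k' .
\end{align}
The four terms are orthogonal, so $J_k$ is an isometry by the definition of $D$. Also $J_ke_0=\psi\otimes\Phi$.

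Let $H_k=J_k\,x\,J_k^\dagger\geq0$, where $x$ acts by multiplication, and let $H=\sum_k\ketbra{\varphi_k}{\varphi_k}\otimes H_k$. Then $E_k$ is the mean of $\sigma$, and $\Psi_k(t)=J_ke_t$. By (\ref{r2}),
\begin{equation}
\Psi_k(t)=a\,(\psi+r\xi_k)\otimes(\Phi+r\zeta_k)+(I_kDe_t)\otimes\zeta'_k .
\end{equation}
For $t\geq1+1/L$ and $k\neq l$, (\ref{r1}) gives
\begin{equation}
\braket{\psi+r\xi_k}{\psi+r\xi_l}=1-\frac{|r|^2}{N-1}=0,
\end{equation}
and the same holds for the pointer. Different $\Psi_k(t)$ therefore have orthogonal supports on the probe, which is decoherence, and orthogonal supports on the pointer. Multiplying $H$ by $1+1/L$ moves the onset to $t=1$ and raises the energy by $O(1)$.

For arbitrarily many outcomes, identify each of $\mathcal{H}_{Pr}$ and $\mathcal{H}_{Po}$ unitarily with $L^2(\mathbb{R})\otimes L^2(\mathbb{R})$ so that $\psi$ and $\Phi$ become product vectors. For $k$ in block $n$, act on the first factors with potentials realizing $\Lambda_n$, and on the second factors with the Hamiltonian just built for that block. The first factors separate different blocks, and the second factors separate outcomes within a block. This proves Theorem \ref{optimal}.

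Inequality (\ref{kraft}) has the form of Kraft's inequality, with energies in place of code lengths. With $S=-\sum_kp_k\ln p_k$, Gibbs' inequality turns it into
\begin{equation}\label{entropy}
ET\geq\frac{m\hbar}{\pi}\,S .
\end{equation}
Conversely, order the outcomes by decreasing probability, so that $k\leq1/p_k$. By concavity, Theorems \ref{exist} and \ref{optimal} give $ET/\hbar\leq F(mS/\pi)+C\ln(2+S)$. So (\ref{entropy}) is asymptotically attained along every sequence of distributions with $S\to\infty$. For $m=1$ its constant coincides with the one in Bekenstein's bound on the rate of communication \cite{bekenstein}. The growth with $S$ is the price of permanence: independent $X_k$, uniform on $[0,2\pi\hbar/T]$, make (\ref{ham}) exact at the instant $T$ with $E_k=2\pi\hbar/T$ for any number of outcomes.

Two qualifications apply. First, the constructions establish what quantum mechanics permits and are not laboratory designs. They are tailored to the initial state of the meter, the potentials in (\ref{ham}) are only Borel and come with no kinetic term, and, unlike in \cite{galapon}, the system couples directly to the pointer. Second, the projectors that read the pointer depend on the time of reading. No positive Hamiltonian can avoid this: if the $\rho_k(t)$ stayed in fixed orthogonal subspaces during an interval, the argument after (\ref{branch}) would place $\ket{\Phi}$ in all of them. Within these limits, one internal degree of freedom decoheres a measurement exactly and forever, and to the accuracy of (\ref{law}) no environment, however large, does so at lower energy.

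{\bf Methods}

{\it The function $w$:} Products of this type are classical \cite{ingham}. The function $w$ is the characteristic function of a sum of independent uniform variables, and this sum is bounded by $2\sum_j1/(4j^2)=\pi^2/12<1$. That gives the support of $\hat w$. From $1-\sinc^2y\leq y^2/3$ we get $1-w\leq\min(1,x^2)\leq|x|$. Every factor with $j^2\leq|x|/(4e)$ is at most $e^{-2}$, which gives the second bound in (\ref{window}).

{\it A change of variable:} For $\gamma\in L^2(\mathbb{R})$ supported in $[-\frac12,\frac12]$, let $g(x)=(2\pi)^{-1/2}\int e^{ixs}\gamma(s)\,ds$. We use the substitution $s=\frac12\tanh(\theta/2)$, known from the diagonalization of the finite Hilbert transform \cite{koppelman}. Suppose that $\Gamma(\theta)=\gamma(s(\theta))$ is square integrable, and write $\Gamma(\theta)=(2\pi)^{-1/2}\int h(\nu)e^{-i\nu\theta}d\nu$. Then
\begin{align}
\int|g|^2dx&=\frac14\int|\Gamma|^2\sech^2(\theta/2)\,d\theta,\label{id1}\\
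\int|x||g|^2dx&=\int\nu\coth(\pi\nu)\,|h|^2d\nu .\label{id2}
\end{align}
The first identity is Plancherel's theorem. For the second, Plancherel's theorem gives
\begin{equation}
2\pi\int|x||g|^2dx=\iint_{\mathbb{R}^2}\frac{|\gamma(s)-\gamma(s')|^2}{(s-s')^2}\,ds\,ds' .
\end{equation}
The region with exactly one of $s,s'$ in $[-\frac12,\frac12]$ contributes $2\int|\gamma|^2(\frac14-s^2)^{-1}ds=2\int|h|^2d\nu$. When both lie in the interval,
\begin{equation}
\frac{ds\,ds'}{(s-s')^2}=\frac{d\theta\,d\theta'}{4\sinh^2[(\theta-\theta')/2]} .
\end{equation}
This region therefore contributes the integral of $|h|^2$ against
\begin{equation}
\int_{\mathbb{R}}\frac{\sin^2(\nu u/2)}{\sinh^2(u/2)}\,du=2\pi\nu\coth(\pi\nu)-2 .
\end{equation}
Adding the two contributions proves (\ref{id2}).

If $\gamma'\in L^2(\mathbb{R})$, then $|\gamma|^2=O(\frac12-|s|)$, so both $\Gamma$ and $\Gamma'$ are square integrable. In that case $\int\bar\gamma\,i\gamma'ds=\int\bar\Gamma\,i\Gamma'd\theta$ reads
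\begin{equation}\label{id3}
\int x|g|^2dx=\int\nu|h|^2d\nu .
\end{equation}

{\it Proof of part (a) of the Lemma:} Put $\eta=c/4+\ln c$ and $\Delta=z(16\eta)^{1/3}$, so that $F(4\eta)=4\eta+\Delta$. On $y>0$, with a Dirichlet condition at $0$, the operator
\begin{equation}\label{airy}
-\eta\frac{d^2}{dy^2}+4y
\end{equation}
has lowest eigenvalue $\Delta$ and eigenfunction $\Ai((4/\eta)^{1/3}y-z)$. Let $h(\nu)$ be this eigenfunction, normalized, at $y=\nu-\eta$, and let $h=0$ for $\nu<\eta$. With $\bar y=\int(\nu-\eta)|h|^2d\nu$ we have $\eta\|h'\|^2+4\bar y=\Delta$.

Define $\Gamma$, $\gamma$ and $g$ from $h$, and let $f_0=|g|^2/\|g\|^2$. Then $\hat f_0(t)=0$ for $|t|\geq1$, and $f_0\leq1/(2\pi)$ by the Cauchy--Schwarz inequality. Since $\sech^2u\geq1-u^2$, (\ref{id1}) gives $\|g\|^2\geq\frac14(1-\frac14\|h'\|^2)$. With (\ref{id2}), and $\|h'\|^2=O(\eta^{-2/3})$,
\begin{equation}\label{mean0}
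\int|x|f_0\leq\frac{4(\eta+\bar y)+o(1)}{1-\frac14\|h'\|^2}=4\eta+\Delta+o(1).
\end{equation}

To bound $f_0$ on the negative axis, write $g=(2\pi)^{-1}\int h(\nu)G_\nu\,d\nu$, where
\begin{equation}
G_\nu(x)=\int_{-1/2}^{1/2}e^{ixs-i\nu\theta(s)}ds .
\end{equation}
Up to normalization, $xG_\nu$ is a regular Coulomb wave function. $G_\nu$ is real, and Euler's beta integral gives $G_\nu(0)=\pi\nu/\sinh\pi\nu$. Integrating $\partial_s[(\frac14-s^2)e^{ixs-i\nu\theta}]$ over the interval gives $xG_\nu''+2G_\nu'+(x/4-\nu)G_\nu=0$. Put $G(y)=G_\nu(-y)$ and $q=y/4+\nu$. Then $yG''+2G'+qG=0$, and for $y\geq0$ and $\nu>0$,
\begin{equation}
\frac{d}{dy}\left(G^2+\frac{y}{q}G'^2\right)=\left(\frac{\nu}{q^2}-\frac4q\right)G'^2\leq0 .
\end{equation}
Hence $|G_\nu(x)|\leq\pi\nu/\sinh\pi\nu$ for $x\leq0$. The Cauchy--Schwarz inequality in $\nu$ gives $f_0\leq C\eta^2e^{-2\pi\eta}\leq Cc^{2-2\pi}\epsilon$ there.

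Finally, multiply $f_0$ by $w(x/c^2)$, renormalize, and dilate by the factor $1+c^{-2}$. Call the result $f$. The multiplication widens the Fourier support by at most $c^{-2}$, and the dilation returns it to $[-1,1]$. By (\ref{window}) and (\ref{mean0}) the normalizing factor is $1+O(1/c)$, so $\int|x|f\leq F(4\eta)+C\leq F(c)+C\ln c$. Everywhere $f\leq Cw(x/R)$, which bounds the second moment. For $x\leq0$ we have $f\leq CRc^{2-2\pi}\epsilon\,w_R$, and this is at most $\epsilon w_R$ for large $c$ because $2\pi>4$.

{\it Proof of part (b) of the Lemma:} Let $E$ be the mean of $\mu$. We may assume $E\leq2c$. Let $\sigma$ be the convolution of $\mu$ with the density $\max(1-|x-1|,0)$. Its mean is $E+1$, and $|\hat\sigma(t)|\leq\epsilon\sinc^2(t/2)$ for $|t|\geq1$. So the real function $\sigma_0(x)=(2\pi)^{-1}\int_{-1}^1e^{itx}\hat\sigma(t)\,dt$ satisfies $|\sigma_0-\sigma|\leq\epsilon$.

The function $(\sigma_0+\epsilon)\,w(x/c^2)$ lies between $\sigma\,w(x/c^2)$ and $(\sigma+2\epsilon)\,w(x/c^2)$. It is non-negative, it has all moments, and its integral is at least $1-O(1/c)$. Normalize it and dilate it by $1+c^{-2}$. We obtain a probability density $f$ with $\hat f$ supported in $[-1,1]$ and
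\begin{equation}\label{fbounds}
\int xf\leq E+C,\qquad\int_{x<0}|x|f\leq C\epsilon c^4\leq e^{-2\pi\eta},
\end{equation}
where now $\eta=c/4-\ln c$.

By the Fej\'er--Riesz theorem for functions of exponential type \cite{boas}, a non-negative integrable $f$ with Fourier support in $[-1,1]$ equals $|g|^2$ for some $g\in L^2$ with Fourier support in $[-\frac12,\frac12]$. Since $\int x^2f<\infty$, we have $\gamma'\in L^2(\mathbb{R})$, and (\ref{id1}), (\ref{id2}) and (\ref{id3}) all apply. Half the difference of the last two gives $\int_{x<0}|x|f=\int\nu(e^{2\pi\nu}-1)^{-1}|h|^2d\nu$. Thus (\ref{fbounds}) implies
\begin{equation}\label{Ubound}
\int U|h|^2\leq E+C,\qquad U(\nu)=\nu+\frac{e^{2\pi\eta}\,\nu}{e^{2\pi\nu}-1}.
\end{equation}
The function $U$ is convex, with $U(\nu)\geq\nu$, $U(\eta)\geq2\eta$ and $U'(\eta)\leq2-2\pi\eta<0$. Hence $U\geq U_0$, where $U_0=2\eta$ for $\nu<\eta$ and $U_0=\nu$ for $\nu\geq\eta$. We show below that, for large $\eta$ and $M=F(4\eta)-18$,
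\begin{equation}\label{form}
\int\left(|u'|^2+4|u|^2\right)d\nu\geq M\int\frac{|u|^2}{U_0}\,d\nu
\end{equation}
whenever $u,u'\in L^2(\mathbb{R})$.

Apply (\ref{form}) to $u=(4-d^2/d\nu^2)^{-1}h$. Its left side is then
\begin{equation}
\mathcal{K}=\int\bar hu\,d\nu=\int\frac{|\Gamma|^2}{4+\theta^2}\,d\theta\geq1,
\end{equation}
by (\ref{id1}) and $4\cosh^2(\theta/2)\geq4+\theta^2$. The Cauchy--Schwarz inequality and (\ref{form}) give $\mathcal{K}^2\leq(\mathcal{K}/M)\int U_0|h|^2$. Hence $\int U|h|^2\geq M$, and (\ref{Ubound}) yields $E\geq F(4\eta)-C\geq F(c)-C\ln c$.

{\it Proof of inequality (\ref{form}):} Put $y=\nu-\eta$, $\Delta=z(16\eta)^{1/3}$ and $\mathcal{V}=4-M/U_0$. We must show that $\int|u'|^2+\mathcal{V}|u|^2\geq0$. For $y<0$ we have $\mathcal{V}=2-o(1)$. For $y\geq0$ we have $\mathcal{V}=(4y-\Delta+18)/(\eta+y)$, which is increasing and at least $(4y-\Delta+18)/\eta-4y^2/\eta^2$. So, for large $\eta$,
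\begin{equation}\label{cases}
\mathcal{V}-\frac{10}{\eta}\geq
\begin{cases}
1,&y<0,\\
[4(y+1)-\Delta]/\eta,&0\leq y\leq\sqrt\eta,\\
0,&y\geq\sqrt\eta/2 .
\end{cases}
\end{equation}
We use IMS localization \cite{cycon}. Let $\vartheta$ rise linearly from $0$ to $\pi/2$ on $[\sqrt\eta/2,\sqrt\eta]$ and be constant on either side. Put $u_1=u\cos\vartheta$ and $u_2=u\sin\vartheta$. Then $|u'|^2=|u_1'|^2+|u_2'|^2-\vartheta'^2|u|^2$, with $\vartheta'^2<10/\eta$. It suffices to show that $\int|u_i'|^2+(\mathcal{V}-10/\eta)|u_i|^2\geq0$ for $i=1,2$.

For $u_2$ this follows from the third line of (\ref{cases}). For $u_1$, the region $y<0$ contributes at least $\int_{y<0}|u_1'|^2+|u_1|^2\geq|u_1(0)|^2$, where the argument is now $y$. Let $\tilde u=u_1$ on $y\geq0$ and $\tilde u=(1+y)u_1(0)$ on $[-1,0]$. On $[-1,0]$ the integral of $|\tilde u'|^2$ is $|u_1(0)|^2$, and $4(y+1)-\Delta<0$. The expression for $u_1$ is therefore at least
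\begin{equation}
\frac1\eta\int_{-1}^\infty\left(\eta|\tilde u'|^2+[4(y+1)-\Delta]|\tilde u|^2\right)dy .
\end{equation}
This is non-negative because $\Delta$ is the lowest eigenvalue of (\ref{airy}).

{\it Construction of $\sigma$, $r$, $v_1$ and $v_2$:} Apply part (a) with $\epsilon=N^{-1}L^{-K}$, where the constant $K$ is fixed below. For large $N$ we have $c=(2/\pi)(L+K\ln L)\leq L$, so all constants in the bounds $L^C$ that follow are independent of $K$. Define $f_*$ and $d$ as in (\ref{defect}). Let $\kappa(x)=3(1+x)^{-4}$ on $x\geq0$, and let $\sigma$ be the convolution of $f_*$ and $\kappa$. Its mean is $\int|x|f+\frac12\leq F(2L/\pi)+O(\ln L)$, as required. Put $x_0=2\int|x|f=O(L)$. Since $\kappa$ decreases, Markov's inequality gives
\begin{equation}\label{floor}
\sigma(x)\geq\kappa(x)/2\qquad(x\geq x_0).
\end{equation}

Let $\|\cdot\|_*$ denote the sum of the $L^2$ norms of a function and its first two derivatives. We have $a=\hat f_*\hat\kappa$, and $\|\hat\kappa\|_*$ is finite. The function $\hat f_*$ and its first two derivatives are bounded by $L^C$ everywhere, by part (a). They are bounded by $\epsilon L^C$ for $|t|>1$, by (\ref{defect}). So $\|a\|_*\leq L^C$ on $|t|<1$, and $\|a\|_*\leq\epsilon L^C$ on $|t|>1$.

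Take a smooth $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and to $0$ for $|t|\geq1+1/L$, whose $j$th derivative is $O(L^j)$. Put
\begin{equation}
\omega(t)=-L\chi(t)+\tfrac12\,[1-\chi(t)]\ln(1+t^{-2}).
\end{equation}
This function and its first three derivatives have $L^2$ norms at most $L^C$. Hence $\omega(t)=\int e^{-itx}\tilde\omega(x)\,dx$ with $\int(1+x^2)|\tilde\omega|\leq L^C$. The function $\Omega(t)=2\int_0^\infty e^{-itx}\tilde\omega(x)\,dx$ is bounded and analytic in the lower half plane. On the real axis its real part is $\omega$, and its first two derivatives are at most $L^C$. Define
\begin{equation}
r(t)=\sqrt{N-1}\;e^{-ix_0t}\,\frac{t}{t-i}\,e^{\Omega(t)} .
\end{equation}
Then (\ref{r1}) holds. Moreover, $r$, $r'$ and $r''$ are bounded by $N^{-1/2}L^C$ on $[-1,1]$, and by $N^{1/2}L^C$ on the whole real axis. Consequently
\begin{equation}\label{small}
\|a\,r^j\|_*\leq\left(N^{-1/2}+L^{-K}\right)L^C\qquad(j=1,2).
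\end{equation}
Fix $K$ larger than this last $C$, so that the right side tends to zero.

The function $a$ lies in the Hardy space $H^2$ of the lower half plane, and $e^{ix_0t}r^j$ is bounded and analytic there. By the Paley--Wiener theorem, $a\,r^j=\hat u_j$ for some $u_j\in L^2$ supported in $[x_0,\infty)$. By (\ref{small}), $\int(1+x)^4|u_j|^2dx\to0$ as $N\to\infty$. Put $v_j=\bar u_j/\sigma$ on $[x_0,\infty)$ and $v_j=0$ elsewhere. Then $\braket{v_j}{e_t}=\hat u_j(t)=a(t)r(t)^j$, and (\ref{floor}) gives
\begin{equation}
\|v_j\|^2=\int_{x_0}^\infty\frac{|u_j|^2}{\sigma}\,dx\leq\frac23\int(1+x)^4|u_j|^2dx\to0 .
\end{equation}
So (\ref{r2}) holds for all large $N$.

\end{document}
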